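# Lacunary Sections for Locally Compact Groupoids by Local Minima

Claude

*Autonomous unpublished manuscript*

*Abstract:* A short proof is given of Ramsay's theorem that a second countable locally compact groupoid has a complete lacunary Borel section. The section is assembled from points that come first among their neighbors in an ordering of a compact set. Only elementary facts about compactness and Borel functions are used, and the section obtained is also cocompact.

**Introduction**

Forrest [3] constructed lacunary sections, up to null sets, for free actions of $\mathbb{R}^n$. Feldman, Hahn and Moore [2] extended this to second countable locally compact groups, and Kechris [4] obtained Borel sections meeting every orbit. Ramsay [8] then proved the corresponding theorem for groupoids. For group actions, Conley showed that the section can be made cocompact; Slutsky [9] proves this by enlarging a section supplied by Kechris's theorem.

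The proofs in [4] and [8] follow a common plan. Two points are called close if a fixed neighborhood of the identity carries one to the other. One finds countably many Borel sets on which closeness is an equivalence relation, and selects a Borel transversal in each. Most of the work goes into these two steps. Kechris uses descriptive set theory for them. Ramsay uses the Fell topology, continuity points of the isotropy map obtained by Baire category, a transversal lemma, and a transfinite induction.

We omit both steps. We order an arbitrary compact set and keep each point that comes first among its neighbors. The resulting set is automatically Borel and lacunary, whether or not closeness is transitive. It remains only to see that each orbit contributes a point for some compact set in a fixed countable family. This is a statement about one orbit at a time, so it does not matter how the isotropy varies.

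Let $G$ be a groupoid with unit space $X \subseteq G$ and range and source maps $r$ and $s$. Its multiplication is defined on $G^{(2)} = \{(\gamma,\gamma') : s(\gamma) = r(\gamma')\}$. For $K, L \subseteq G$, let $KL$ be the set of all defined products of an element of $K$ with an element of $L$. For $A \subseteq X$ this gives $AK = K \cap r^{-1}(A)$, and we put $[A]K = s(AK)$, so that $[[A]K]L = [A]KL$. Braces around single points are omitted. The *orbit* of $x$ is $[x] = [x]G$, and its *isotropy group* is $G(x) = \{\gamma : r(\gamma) = s(\gamma) = x\}$.

Throughout, $G$ is second countable, each point of $G$ has a compact neighborhood, and $r$, $s$, multiplication and inversion are continuous. In its relative topology, $X$ is assumed to be locally compact and Hausdorff. We call such a $G$ a *continuous locally compact groupoid*. Compact sets need not be Hausdorff, and $r$ need not be open. A set $D \subseteq G$ is *symmetric* if $D^{-1} = D$. A symmetric set $D$ is *conditionally compact* if $AD$ is compact for every compact $A \subseteq X$.

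**Definition.** ([8]) Let $X \subseteq D \subseteq G$. A set $Y \subseteq X$ is *$D$-lacunary* if $Y \cap [y]D = \{y\}$ for all $y \in Y$. A *complete lacunary section* is a Borel subset of $X$ that meets every orbit and is $U$-lacunary for some open set $U$ of $G$ containing $X$.

**Theorem A.** Every continuous locally compact groupoid $G$ on $X$ has a complete lacunary section. Moreover, if $D$ is any symmetric conditionally compact set whose interior contains $X$, there is a $D$-lacunary Borel set $Y$ with $[Y]D^2 = X$.

The first sentence is the theorem of [8], without two hypotheses made there: that $G$ is locally Hausdorff and that $X$ is closed in $G$. The equality $[Y]D^2 = X$ is the cocompactness mentioned above.

Several ingredients of the proof are borrowed. The use of a conditionally compact set $D$ is from [8]. Lemma 2 is a groupoid form of the observation behind Forrest's method, as used in [2,4]. Choosing a point by its least preimage in the Cantor set goes back to Federer and Morse [1]. Taking local minima to get an independent set is familiar for finite graphs [7], and the closing recursion is the usual greedy construction of Borel combinatorics [6]. The contribution of this paper is Lemma 3, which combines these ideas so that no equivalence relation, transversal theorem or uniformization theorem is needed.

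## 1. Proof of Theorem A

We first construct $D$ and prove one fact about a single orbit. Then we attach a lacunary set to each compact subset of $X$, and finally we merge countably many of these sets. We quote one classical result: every nonempty compact metrizable space is a continuous image of the Cantor set $C \subseteq [0,1]$ [5, Theorem 4.18].

**Lemma 1.** There is a symmetric conditionally compact set $D \subseteq G$ whose interior contains $X$.

**Proof.** Let $h : X \to [0,\infty)$ be continuous and proper, for instance the reciprocal of the distance to $\infty$ in a metric on the one-point compactification. For each integer $n \geq 0$, finitely many compact neighborhoods and their inverses make up a symmetric compact set $K_n \subseteq G$ whose interior contains $h^{-1}([0,n+1])$. Put

$$D_n = \{\gamma \in K_n : h(r(\gamma)) \geq n-1 \text{ and } h(s(\gamma)) \geq n-1\}.$$

This set is symmetric, and it is a neighborhood of each unit $x$ with $n \leq h(x) \leq n+1$. If $A \subseteq X$ is compact, then $AD_n$ is closed in $K_n$, hence compact, and it is empty for large $n$. So $D = \bigcup_n D_n$ will do. ∎

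Fix any such $D$, with interior $D^\circ$, and think of $[x]D^j$ as the ball of radius $j$ about $x$. By symmetry, $y \in [x]D^j$ if and only if $x \in [y]D^j$. Since $X$ is Hausdorff, $G^{(2)}$ is closed in $G \times G$, so products of compact sets are compact. Now $AD^{j+1} = (AD^j)(A'D)$ with $A' = s(AD^j)$. By induction, $AD^j$ and $[A]D^j$ are compact for every compact $A \subseteq X$ and every $j \geq 1$.

**Lemma 2.** Every $x \in X$ has an open neighborhood $V$ in $X$ such that $V \cap [x]D^3 \subseteq [x]D$.

**Proof.** The set

$$W = \bigcup_{g \in G(x)} \{\gamma \in xG : g^{-1}\gamma \in D^\circ\}$$

is open in $xG$ and contains $G(x)$. Also $s(W) \subseteq [x]D$, because $g^{-1}\gamma$ has range $x$ and the same source as $\gamma$. The set $s(xD^3 \setminus W)$ is compact, hence closed in $X$, and it omits $x$ because $G(x) \subseteq W$. Let $V$ be its complement. Then $V \cap [x]D^3 \subseteq s(W) \subseteq [x]D$. ∎

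**Lemma 3.** Every nonempty compact set $B \subseteq X$ has a Borel subset $T$ with the following properties.

i) $T$ is $D$-lacunary.

ii) $[Z]D$ is Borel for every Borel set $Z \subseteq T$.

iii) If $x \in B$ and $B \cap [x]D^3 \subseteq [x]D$, then $x \in [T]D$.

**Proof.** Take a continuous surjection $\pi : C \to B$, and order $B$ linearly by saying that $y$ precedes $z$ when $\min \pi^{-1}(y) < \min \pi^{-1}(z)$. If a compact set $F \subseteq X$ meets $B$, then $B \cap F$ has a first point, namely $\pi(\min \pi^{-1}(F))$.

For $j = 1, 2$ and $x \in [B]D^j$, let $p_j(x)$ be the first point of $B \cap [x]D^j$. Thus $p_j = \pi \circ m_j$, where $m_j(x) = \min \pi^{-1}([x]D^j)$. By symmetry,

$$\{x : m_j(x) \leq t\} = [\pi(C \cap [0,t])]D^j,$$

and this set is compact. So $m_j$ and $p_j$ are Borel functions on the compact set $[B]D^j$, and

$$T = \{y \in B : p_2(y) = y\}$$

is Borel.

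If $y \in T$ and $x \in [y]D$, then $y \in B \cap [x]D \subseteq B \cap [y]D^2$. Since $y$ is first in the larger set, it is first in the smaller one. Hence

$$p_1(x) = y \quad \text{whenever } y \in T \text{ and } x \in [y]D. \tag{$*$}$$

For i), let $y, z \in T$ with $z \in [y]D$. Since also $z \in [z]D$, two applications of $(*)$ give $y = p_1(z) = z$.

For ii), we have $[Z]D = p_1^{-1}(Z)$. One inclusion is $(*)$, and the other holds because $x \in [p_1(x)]D$.

For iii), put $y = p_1(x)$. Then

$$y \in B \cap [y]D^2 \subseteq B \cap [x]D^3 \subseteq B \cap [x]D.$$

Since $y$ is first in $B \cap [x]D$, it is first in $B \cap [y]D^2$. So $y \in T$, and $x \in [y]D$. ∎

**Conclusion of the proof:** Let $B_1, B_2, \ldots$ be the closures of a countable basis of nonempty relatively compact open sets in $X$. Let $T_n \subseteq B_n$ be given by Lemma 3. For each $x \in X$, some $B_n$ contains $x$ and lies in the neighborhood provided by Lemma 2. By iii), the sets $[T_n]D$ therefore cover $X$. Define recursively

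$$Y_n = T_n \setminus \bigcup_{k<n} [Y_k]D, \qquad Y = \bigcup_{n} Y_n.$$

By ii) and induction, each $Y_n$ is Borel, and so is $Y$. By i), each $Y_n$ is $D$-lacunary. For $k < n$ the set $Y_n$ misses $[Y_k]D$, and by symmetry $Y_k$ misses $[Y_n]D$. Hence $Y$ is $D$-lacunary.

A point of $T_n$ lies either in $Y_n$ or in some $[Y_k]D$, so $T_n \subseteq [Y]D$. Consequently

$$X = \bigcup_n [T_n]D = [Y]D^2.$$

In particular $Y$ meets every orbit, and it is a complete lacunary section with $U = D^\circ$. ∎

**Remarks.** (a) The section meets each orbit $[x]$ in a countable set. For each $y \in Y \cap [x]$, choose $\gamma_y \in xG$ with source $y$. By lacunarity, the relatively open subset $\gamma_y D^\circ$ of $xG$ contains $\gamma_y$ and no other $\gamma_z$. The chosen elements thus form a discrete subspace of a second countable space.

(b) Dropping the assumption that $X$ is closed is what admits non-Hausdorff groupoids, including the non-Hausdorff holonomy groupoids discussed in [8]. Indeed, if a net $(\gamma_i)$ has two limits $\gamma$ and $\gamma'$, then the units $\gamma_i^{-1}\gamma_i$ converge to $\gamma^{-1}\gamma'$. When $X$ is closed, this forces $\gamma = \gamma'$.
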